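\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RANK}{\mathrm{RANK}}
\newcommand{\CRR}{CR^{\mathrm{Rank}}}

\title{Online Matching at Every Scale:\\ Weights Make Worst-Case Instances Robust to Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether one instance of online bipartite matching can force the ratio $e/(e-1)$ at many vertex-subsampling rates at once, a question left open by Banerjee, Jiang and Munagala. Vertex weights have no effect on the classical competitive ratio. We show that they decide this question.

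With weights, the barrier is fully robust. For every $\delta>0$, one instance forces a ratio arbitrarily close to $e/(e-1)$ on every online algorithm, for all sampling rates in $[\delta,1]$ on the two sides of the graph. The same follows for small-bid AdWords and display ads.

Without weights, the barrier is fragile. If either side is sampled at two distinct rates, Ranking beats $e/(e-1)$ at one of them. When offline vertices are sampled, Ranking is optimal for every set of rates, and over a wide range of rates the tight constant is $e^{1/e}\approx1.445$. The same holds when online vertices are sampled and capacities are large. This constant is also tight for ski rental, where a deterministic rule attains it.
\end{abstract}

\section{Introduction}

The optimal competitive ratio of online bipartite matching is $e/(e-1)\approx1.582$, and Ranking achieves it~\cite{KVV}. The same ratio is optimal when offline vertices carry weights~\cite{AGKM} and, with large capacities, for AdWords~\cite{MSVV} and display ads~\cite{FKMMP}. All these results share one lower bound: an unweighted triangular graph in which supply and demand balance exactly. That graph becomes easier when demand is doubled or halved. So the classical theory does not tell us whether the barrier persists in a market whose balance the adversary cannot fix.

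Banerjee, Jiang and Munagala~\cite{BJM} proposed a test for such fine tuning. Keep each element of a base instance independently at some rate, and evaluate both the algorithm and the optimum on what remains. An adversary can compensate for any one rate, so the test is whether the same base instance is hard at several. They analyzed two rates for prophet inequalities and ski rental. They then asked what structure makes worst-case instances robust, and named vertex subsampling in online matching as an unresolved case.

A bipartite graph has two sides to sample:
\begin{itemize}
\item \textbf{Supply.} Each offline vertex survives with probability $\lambda$.
\item \textbf{Demand.} Each online vertex survives with probability $r$, and the survivors keep their order.
\end{itemize}
We consider whole ranges of rates and ask: \emph{how much of the barrier $e/(e-1)$ can one instance retain at every scale?} With vertex weights it can retain all of it. Without weights it cannot, and a new constant takes over.

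\subsection{Our results}

The \emph{simultaneous ratio} on a set of rates is the supremum, over base instances, of the smallest competitive ratio at a rate in the set. Table~\ref{tab} summarizes the results. Our lower bounds hold against algorithms that know the rates and the distribution of the instance. Our upper bounds for matching use Ranking, which knows neither.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
Side sampled & Unweighted, two rates & Unweighted, all rates & Weighted, all rates\\\hline
Supply, unit capacity & $\zeta(\rho)<\frac e{e-1}$ & $e^{1/e}$ & $\frac e{e-1}$\\
Demand, capacity $\to\infty$ & $\zeta(\rho)<\frac e{e-1}$ & $e^{1/e}$ & $\frac e{e-1}$\\
Demand, unit capacity & in $[\zeta(\rho),\frac e{e-1})$ & in $[e^{1/e},\frac e{e-1})$ & $\frac e{e-1}$
\end{tabular}
\caption{Simultaneous ratios. Two rates $q<p$ have ratio $\rho=q/p$. ``All rates'' means the interval $[\delta,1]$ in the limit $\delta\to0$.}
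\label{tab}
\end{table}

\noindent\textbf{Vertex-weighted matching.}
Our main result, Theorem~\ref{thm:weighted}, gives for every $\delta,\varepsilon>0$ one weighted instance whose ratio is at least $e/(e-1)-\varepsilon$ for all $(\lambda,r)\in[\delta,1]^2$. This strengthens the classical lower bound for vertex-weighted matching, small-bid AdWords and display ads. The bound holds even if the balance of supply and demand is drawn from an arbitrarily wide range after the instance is fixed.

\medskip
\noindent\textbf{Unweighted matching.}
No unweighted instance has this property. Under supply subsampling, Ranking is worst-case optimal for every set of rates (Theorem~\ref{thm:profile}), and the two-rate value $\zeta(\rho)$ is explicit (Corollary~\ref{cor:two}). On every instance, the geometric mean of Ranking's ratio over log-uniform $\lambda\in[\delta,1]$ is at most
\[
\exp\left(\frac1e+\frac1{2\ln(1/\delta)}\right),
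\]
while some instance forces nearly $e^{1/e}$ throughout the range (Theorem~\ref{thm:many}). In terms of the fraction of the optimum obtained, $1-1/e\approx0.632$ is replaced by $e^{-1/e}\approx0.692$.

Under demand subsampling the same values hold as capacities grow (Theorem~\ref{thm:large}). With unit capacities we prove a strict improvement at every pair of rates (Theorem~\ref{thm:unit}), but we do not determine the exact value.

\medskip
\noindent\textbf{Ski rental.}
In the distributional model of~\cite{BJM}, the simultaneous ratio over a wide range of rates is also exactly $e^{1/e}$. It is achieved by buying as soon as the rent paid reaches a $1/e$ fraction of the price (Theorem~\ref{thm:ski}).

\paragraph{Technical highlights.}
In the dual certificate for the classical lower bound, each offline vertex makes an offer to each online neighbor. We parametrize the rates so that every offer is a \emph{line} in the parameter. The best offer to an online vertex is then a convex curve, and tightness requires the optimum to match the vertex along the tangent. Requiring supply and demand to balance at every rate gives a differential equation for this curve. The equation has an explicit solution, and that solution is convex. The tangents of a convex curve have different intercepts, and these intercepts are the vertex weights.

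For unweighted graphs, we use the fact that the vertices of rank at most $\lambda$ form a supply sample. One run of Ranking therefore contains its runs at all supply rates, and its usual analysis can be compared with the optimum at a different rate. Comparing rate $\lambda/e$ with rate $\lambda$ gives an inequality whose logarithm telescopes across scales.

\subsection{Related work}

\noindent\textbf{Guarantees across scales.}
The model and the question are from~\cite{BJM}. Earlier, Young's loose competitiveness~\cite{Young} evaluated one paging sequence at many cache sizes. Rubinstein and Zhao~\cite{RZ} evaluate one submodular function at a random budget. They prove that greedy is optimal for every budget distribution, solve the case of two budgets, and leave open the best ratio over all distributions. Our inequality~\eqref{eq:key} is the continuous form of their recurrence for greedy, and Theorem~\ref{thm:profile} and Corollary~\ref{cor:two} parallel their results.

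\medskip
\noindent\textbf{Fractional allocation.}
Devanur and Jain~\cite{DJ} characterize the optimal ratio for matching with concave returns. For returns $x^s$ the optimal fraction is $s^s$, whose minimum is our constant $e^{-1/e}$. Banerjee, Deo-Campo Vuong and Kleinberg~\cite{BDK} prove that water-filling is minimax optimal for all symmetric concave objectives, with nested instances as the worst case. Our unweighted hard instances are of this kind, and Theorem~\ref{thm:profile} is an asymptotic counterpart of their result for integral matching under subsampling. Theorem~\ref{thm:weighted} requires a different construction. Barrientos, Freund and Saban~\cite{BFS} parametrize competitive ratios by the imbalance of each instance, whereas we fix the instance and vary the imbalance.

\medskip
\noindent\textbf{Ranking.}
The basic edge inequality in Lemma~\ref{lem:edge} is standard~\cite{KVV,BM,DJK}. Our extension to an online vertex that may be deleted uses the extra gain from its own partner, an idea also used for random arrivals~\cite{HTWZ}. Random order improves on $e/(e-1)$ both with and without weights~\cite{KMT,MY,HTWZ}. Subsampling preserves the order and, as we show, separates the two problems.

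\section{Model and Hard-Instance Templates}

\subsection{Subsampling model}

An \emph{instance} consists of offline vertices with weights $w_j>0$ and a common integer capacity $b\ge1$, together with a finitely supported distribution over sequences of online vertices. Each online vertex reveals its neighbors on arrival. It is then either discarded or irrevocably matched to a neighbor $j$ with spare capacity, which earns $w_j$. The instance is \emph{unweighted} if all weights are $1$. We assume that some edge appears with positive probability.

At rates $(\lambda,r)\in(0,1]^2$, offline vertices survive with probability $\lambda$ and online vertices with probability $r$, all independently. Let $\OPT(\lambda,r)$ be the expected offline optimum on the sample. Let $V(\lambda,r)$ be the best expected value of an online algorithm that knows the distribution, the rates, and which vertices survive.

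Ranking gives each offline vertex an independent uniform rank $y_j\in[0,1]$, and matches each arrival to its available neighbor of least rank. If $b>1$, it treats each vertex as $b$ separate copies. Write $\RANK(\lambda,r)$ for its expected value, and set
\[
CR(\lambda,r)=\frac{\OPT(\lambda,r)}{V(\lambda,r)}\ \le\ \CRR(\lambda,r)=\frac{\OPT(\lambda,r)}{\RANK(\lambda,r)}.
\]
By~\cite{AGKM}, every instance satisfies $CR(\lambda,r)\le e/(e-1)$.

\subsection{Templates}

All our hard matching instances come from one scheme, which generalizes the randomly permuted triangular graph of~\cite{KVV}.

\begin{definition}[Template]
A template has finitely many \emph{cohorts} $C$, each with a weight $w_C$, a width $d_C$ and a height $h_C$, and a finite ordered list of \emph{batches} $g$. Batch $g$ has a mass $n_g$ and sees a set $\Gamma(g)$ of cohorts. It sees $C\in\Gamma(g)$ at a depth $T_{g,C}\in(0,h_C]$. The depths at which a given cohort is seen must be nonincreasing along the list.

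In the instance of size $N$ and capacity $b$, cohort $C$ has $\lfloor Nd_Ch_C\rfloor$ offline vertices of weight $w_C$. Each has an independent hidden label $U_j$, uniform on $(0,h_C]$. Batch $g$ has $\lfloor bNn_g\rfloor$ online vertices, each adjacent to the vertices $j$ of every $C\in\Gamma(g)$ with $U_j\le T_{g,C}$.
\end{definition}

\begin{lemma}[Template bounds]\label{lem:template}
Fix a template and rates $(\lambda,r)$.
\begin{enumerate}
\item[(a)] For every $\psi>0$, with an empty maximum equal to $0$,
\[
\frac{V(\lambda,r)}{bN}\le\lambda\psi\sum_Cd_Cw_C+r\sum_gn_g\max_{C\in\Gamma(g)}w_C\left(1-\frac{\psi}{T_{g,C}}\right)^+.
\]
\item[(b)] Suppose that numbers $x_{g,C}\ge0$, for $C\in\Gamma(g)$, satisfy
\[
\sum_Cx_{g,C}\le rn_g\quad\text{for all }g,\qquad
\sum_{g:\,T_{g,C}\le t}x_{g,C}\le\lambda d_Ct\quad\text{for all }C\text{ and }t>0.
\]
Then $\OPT(\lambda,r)/(bN)\ge\sum_{g,C}w_Cx_{g,C}-O(N^{-1/2})$, with a constant that depends only on the template.
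\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the surviving vertices and on the algorithm's coins. Fix a surviving vertex $j$ of a cohort $C$, and let $t$ be the least depth at which $C$ is seen. Let $Y_g$ be the number of vertices of batch $g$ matched to $j$. This is zero unless $U_j\le T_{g,C}$. On that event, nothing revealed up to the end of batch $g$ depends on the value of $U_j$. Hence
\[
\E\bigl[Y_g\mathbf 1_{\{U_j\le t\}}\bigr]=\E[Y_g]\,\frac t{T_{g,C}}.
\]
Summing over $g$ and using $\sum_gY_g\le b$ gives $\sum_g\E[Y_g]/T_{g,C}\le b/h_C$.

Now split the weight of each match at depth $T$ as $w_C\psi/T+w_C(1-\psi/T)$. The first parts total at most $bw_C\psi/h_C$ in expectation for each surviving offline vertex. The second part is at most the displayed maximum for each surviving online vertex. Taking expectations over the sample proves (a).

(b) In each cohort, take the batches in order of increasing depth. Reserve for $g$ a further $\lfloor Nx_{g,C}\rfloor$ surviving neighbors, or as many as remain. The neighborhoods are nested, so the total shortfall is the largest excess, over the depths $t$, of the requests up to depth $t$ over the number of survivors with label at most $t$. That number is binomial with mean $\lambda Nd_Ct-O(1)$, so the expected shortfall is $O(\sqrt N)$. Similarly, batch $g$ falls short of $rbNn_g$ survivors by $O(\sqrt{bN})$ in expectation. Match $b$ survivors of $g$ to each vertex reserved for $g$, as far as they last.
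\end{proof}

\subsection{Single-rate tightness}

The classical bound is the simplest use of the lemma.

\begin{proposition}\label{prop:single}
For all $\delta,\varepsilon,\theta>0$, some unweighted instance has $CR(\lambda,r)\ge e/(e-1)-\varepsilon$ for all $(\lambda,r)\in[\delta,1]^2$ with $\lambda/r=\theta$.
\end{proposition}

\begin{proof}
Take one cohort of weight, width and height $1$, and batches of mass $\theta/m$ at depths $1,\frac{m-1}m,\dots,\frac1m$. Assigning $\lambda/m$ to each batch in part (b) gives value $\lambda$. As $m\to\infty$, the bound in part (a) with $\psi=1/e$ tends to $\lambda\bigl(\psi+\int_\psi^1(1-\psi/T)\,dT\bigr)=\lambda(1-1/e)$. Take $m$ and then $N$ large.
\end{proof}

In particular, sampling both sides at a common rate does not help the algorithm. The issue is whether hardness can survive changes in $\lambda/r$.

\section{Vertex-Weighted Matching Is Robust}

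\begin{theorem}[One instance for all rates]\label{thm:weighted}
For all $\delta,\varepsilon\in(0,1)$ and every capacity $b\ge1$, there is a vertex-weighted instance such that
\[
CR(\lambda,r)\ge\frac e{e-1}-\varepsilon\qquad\text{for all }(\lambda,r)\in[\delta,1]^2.
\]
\end{theorem}

\paragraph{Proof roadmap.}
In Lemma~\ref{lem:template}(a), a cohort of weight $w$ seen at depth $T$ offers the line $\psi\mapsto w(1-\psi/T)$. Proposition~\ref{prop:single} rests on three properties at one value of $\psi$. The optimum fills the cohort at all depths up to $e\psi$. It matches each online vertex to its best offer. And it matches every online vertex whose best offer is positive. We arrange all three for every $\psi$ at once.

Each online vertex receives a convex \emph{price curve} and sees the cohorts whose lines lie below it. At parameter $\psi$, the optimum matches it to the tangent at $\psi$. Lemma~\ref{lem:curve} constructs the curve, and Lemma~\ref{lem:flow} shows that its scaled copies fill the cohorts exactly. Finally, each cohort must be seen at decreasing depths. We achieve this with a pipeline in which every round contains cohorts of all ages.

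\subsection{The price curve}

Throughout this section, let $\beta=1/(e-2)$.

\begin{lemma}[Price curve]\label{lem:curve}
There are a convex function $a:(0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$, a continuously differentiable decreasing bijection $P:[1,e)\to(0,1]$, and a continuous nondecreasing function $\Omega$ on $[1,e)$ with $\Omega(1)=1$, such that for every $z\in[1,e)$:
\begin{gather}
a(x)\ge\Omega(z)\left(1-\frac x{zP(z)}\right)\quad\text{for all }x>0,\text{ with equality at }x=P(z),\label{eq:tangent}\\
\Omega(z)\,P(z)^{\beta-1}\,|P'(z)|=1.\label{eq:jacobian}
\end{gather}
\end{lemma}

\begin{proof}
Let
\[
H(z)=(1+\beta)\ln z-\beta(z-1).
\]
This function is strictly concave, with $H(1)=0$ and $H'(1)=1$. The choice of $\beta$ gives $H(e)=0$. Hence $0<H(z)\le z-1$ on $(1,e)$, and the zero at $e$ is simple. Define
\[
P(z)=\exp\left(-\int_1^z\frac{u-1}{uH(u)}\,du\right),\qquad
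\Omega(z)=\frac{zH(z)}{z-1}\,P(z)^{-\beta},\qquad
a(P(z))=H(z)P(z)^{-\beta},
\]
with $\Omega(1)=1$ by continuity and $a=0$ on $[1,\infty)$. The integrand tends to $1$ at $u=1$, and the integral diverges at $u=e$. So $P$ is a bijection as claimed. Both~\eqref{eq:jacobian} and the equality in~\eqref{eq:tangent} follow directly from the definitions.

Next,
\[
\frac d{dz}\,a(P(z))=P^{-\beta}\left(H'(z)+\beta\,\frac{z-1}z\right)=\frac{P^{-\beta}}z.
\]
Together with~\eqref{eq:jacobian}, this gives $a'(P(z))=-\Omega(z)/(zP(z))$. So the line in~\eqref{eq:tangent} is the tangent to $a$ at $P(z)$. The absolute value of its slope is $P^{-1-\beta}H/(z-1)$, whose logarithmic derivative in $z$ is
\[
\frac{(1+\beta)(z-1)}{zH}+\frac{H'}H-\frac1{z-1}=\frac1H-\frac1{z-1}\ge0.
\]
Since $P$ is decreasing, $a$ is convex on $(0,1]$. It decreases to $a(1)=0$, so its extension by zero is convex too. This proves~\eqref{eq:tangent}. Finally, $\Omega(z)$ is the intercept of the tangent, which by convexity can only grow as the point of contact moves left.
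\end{proof}

\subsection{Balancing supply and demand at every rate}

Fix $K>1/\delta$ and $W>1$. A \emph{type} is a pair $(c,R)\in[1,W]\times[1/K,K]$. Its price curve, and the measure on types, are
\[
\alpha_{c,R}(x)=c\,a(x/R),\qquad d\mu=c^{-2}R^{-1-\beta}\,dc\,dR.
\]
Call a pair $(w,T)$ \emph{admissible} for $(c,R)$ if $w(1-x/T)\le\alpha_{c,R}(x)$ for all $x>0$. Since $\alpha_{c,R}\ge0$, decreasing $w$ or $T$ preserves admissibility.

For $\psi\in[\delta,1/\delta]$, define the \emph{target} of a type by
\[
(w,T)=\begin{cases}
\bigl(c\,\Omega(z),\,z\psi\bigr),\ \text{ where }z=P^{-1}(\psi/R),&\text{if }R>\psi,\\
(c,R),&\text{if }R\le\psi.
\end{cases}
\]
By~\eqref{eq:tangent}, applied with $z=1$ in the second case, the target is admissible and
\begin{equation}\label{eq:best}
\alpha_{c,R}(\psi)=w(1-\psi/T)^+.
\end{equation}
Let $d\mu_\psi=\min\{\psi,R\}^{1+\beta}\,d\mu$ and $z_\psi=P^{-1}(\psi/K)$.

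\begin{lemma}[Flow balance]\label{lem:flow}
The target map sends $\mu_\psi$ to the measure $w^{-2}\,dw\,dT$ on the region
\[
1/K\le T\le z_\psi\psi,\qquad\Omega_T\le w\le\Omega_TW,\qquad\text{where }\Omega_T=\Omega(\max\{1,T/\psi\}).
\]
Consequently,
\begin{equation}\label{eq:totals}
\int w\,d\mu_\psi=\Bigl(z_\psi\psi-\frac1K\Bigr)\ln W,\qquad
\psi^{1+\beta}\int\alpha_{c,R}(\psi)\,d\mu\le(e-2)\,\psi\ln W.
\end{equation}
\end{lemma}

\begin{proof}
On $R\le\psi$ the map is the identity and $d\mu_\psi=c^{-2}\,dc\,dR$. On $R>\psi$, substitute $R=\psi/P(z)$ and $c=w/\Omega(z)$. By~\eqref{eq:jacobian},
\[
d\mu_\psi=P^{1+\beta}\cdot\frac{\psi|P'|}{P^2}\,dz\cdot\frac{\Omega}{w^2}\,dw=\frac{\psi\,dz\,dw}{w^2}=\frac{dT\,dw}{w^2}.
\]
For each $T$, the integral of $w\cdot w^{-2}$ over the range of $w$ is $\ln W$. This gives the first identity in~\eqref{eq:totals}. For the second bound, only types with $R>\psi$ contribute, and on these $\mu_\psi=\psi^{1+\beta}\mu$. Now use~\eqref{eq:best}, $z_\psi<e$, and $\int_\psi^{e\psi}(1-\psi/T)\,dT=(e-2)\psi$.
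\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

\paragraph{The template.}
Fix $\eta>0$ and a number $S$ of rounds. Put $h=e/\delta$ and $\Omega^\star=\Omega(P^{-1}(\delta/K))$. For every $\psi\in[\delta,1/\delta]$, all targets lie in $[1,\Omega^\star W]\times[1/K,h]$. We cover this box by the grid
\[
w_k=(1+\eta)^k\quad(0\le k\le\log_{1+\eta}(\Omega^\star W)),\qquad
T_l=h(1+\eta)^{-l}\quad(0\le l\le m),
\]
where $m$ is the least integer with $T_m\le1/K$. Let $d_k=\int_{w_k}^{(1+\eta)w_k}w^{-2}\,dw$. Then $d_kw_k=\eta/(1+\eta)\le\ln(1+\eta)$, so
\[
\sum_kd_kw_k\le\ln(\Omega^\star W)+\eta.
\]

There is a cohort $(k,s)$ of weight $w_k$, width $d_k$ and height $h$ for each $k$ and each integer $s$ with $1-m\le s\le S$. Partition the types into finitely many classes according to their set of admissible grid pairs. In each round $t=1,\dots,S$, every class of positive measure gives one batch, whose mass is the $\mu$-measure of the class. For each admissible pair $(w_k,T_l)$, this batch sees cohort $(k,t-l)$ at depth $T_l$. The order within a round is arbitrary.

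Cohort $(k,s)$ is seen in round $t$ only at depth $T_{t-s}$, so its depths are nonincreasing. The template does not depend on the rates. Now fix $(\lambda,r)\in[\delta,1]^2$, and define $\psi\in[\delta,1/\delta]$ by
\[
r=\lambda\psi^{1+\beta}.
\]

\paragraph{The online value.}
By admissibility, the best offer to a batch is at most $\alpha_{c,R}(\psi)$ for every type in its class. Lemma~\ref{lem:template}(a) and~\eqref{eq:totals} give
\begin{equation}\label{eq:V}
\frac{V(\lambda,r)}{bN}\le\lambda\psi\Bigl[(S+m)\bigl(\ln(\Omega^\star W)+\eta\bigr)+S(e-2)\ln W\Bigr].
\end{equation}

\paragraph{The offline value.}
In each round $t$, send the measure $\lambda\mu_\psi/(1+\eta)$ to the cohorts as follows. Round both coordinates of a type's target down to the grid, obtaining an admissible pair $(w_k,T_l)$, and use cohort $(k,t-l)$.

The batch constraints of Lemma~\ref{lem:template}(b) hold because $\lambda\mu_\psi\le r\mu$. A cohort of weight $w_k$ receives mass at depth $T_l$ in at most one round. That mass comes from targets in the cell $[w_k,(1+\eta)w_k)\times[T_l,(1+\eta)T_l)$. These cells are disjoint. By Lemma~\ref{lem:flow}, the total received at depths at most $T$ is therefore at most $\frac\lambda{1+\eta}\,d_k(1+\eta)T=\lambda d_kT$. So the cohort constraints hold as well. Rounding the weights loses another factor $1+\eta$, and~\eqref{eq:totals} gives
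\begin{equation}\label{eq:OPT}
\frac{\OPT(\lambda,r)}{bN}\ge\frac{\lambda S\,(z_\psi\psi-1/K)\ln W}{(1+\eta)^2}-O(N^{-1/2}).
\end{equation}

\paragraph{Completing the proof.}
Let $\kappa=1/(\delta K)<1$. Then $z_\psi\ge P^{-1}(\kappa)$ and $1/K\le\kappa\psi$. Also $\lambda\psi\ge\delta^2$. Dividing~\eqref{eq:OPT} by~\eqref{eq:V} gives
\[
\liminf_{N\to\infty}\ \inf_{(\lambda,r)\in[\delta,1]^2}CR(\lambda,r)\ge
\frac{S\,(P^{-1}(\kappa)-\kappa)\ln W}{(1+\eta)^2\bigl[(S+m)(\ln(\Omega^\star W)+\eta)+S(e-2)\ln W\bigr]}.
\]
Neither $m$ nor $\Omega^\star$ depends on $S$ or $W$. Letting $S\to\infty$, then $W\to\infty$, and then $\eta\to0$, the right side tends to $(P^{-1}(\kappa)-\kappa)/(e-1)$. This tends to $e/(e-1)$ as $K\to\infty$. \qed

\subsection{Application to online advertising}

In AdWords, each advertiser has a budget and bids on arriving queries. In display ads, edges have weights and each advertiser is credited with its $b$ heaviest assigned edges. The classical ratio of both problems tends to $e/(e-1)$ as bids become small or capacities become large~\cite{MSVV,FKMMP}.

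\begin{corollary}
For all $\delta,\varepsilon\in(0,1)$, both problems have an instance, with arbitrarily small bids or large capacities, whose ratio is at least $e/(e-1)-\varepsilon$ whenever advertisers and arrivals are sampled at rates in $[\delta,1]$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:weighted} with $b$ large. For AdWords, vertex $j$ has budget $bw_j$ and bids $w_j$ on its neighbors. For display ads, every edge at $j$ has weight $w_j$, so replacing an assigned edge gains nothing.
\end{proof}

\section{Unweighted Matching under Supply Subsampling}

We now show that the weights in Theorem~\ref{thm:weighted} are necessary, and determine what happens without them.

\subsection{Profiles}

A \emph{profile} is a nonzero function $O$ on $[0,\infty)$ with $O(0)=0$ that is concave, nondecreasing, Lipschitz and eventually constant. Equivalently,
\[
O(\kappa)=\int_0^\infty\min\{\kappa,\ell(T)\}\,dT
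\]
for a bounded nonincreasing function $\ell\ge0$ with bounded support. Here $\ell(T)$ is the length of the set $\{\kappa:O'(\kappa)>T\}$. Put $F(\psi)=\int_\psi^\infty\ell(T)\,dT$. Then
\begin{equation}\label{eq:dual}
O(\kappa)\le F(\psi)+\kappa\psi\quad\text{for all }\kappa,\psi\ge0,\qquad\text{with equality when }\kappa=\ell(\psi).
\end{equation}
The online value associated with $O$ is
\begin{equation}\label{eq:B}
B_O(\lambda)=\min_{\psi>0}\left\{\lambda\psi+\int_\psi^\infty\Bigl(1-\frac\psi T\Bigr)\ell(T)\,dT\right\},\qquad\lambda>0.
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
The function $B=B_O$ is positive, nondecreasing and concave, and it satisfies $B(\lambda)+\kappa B'(\lambda)\ge O(\kappa)$ for all $\lambda>0$ and $\kappa\ge0$.

Conversely, let $A\ge0$ be nondecreasing and absolutely continuous on $[0,\Lambda]$. If almost everywhere $A+\kappa A'\ge O(\kappa)$ for all $\kappa\ge0$, then $A\ge B$ on $(0,\Lambda]$. In particular, $B_O$ is monotone in $O$.
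\end{lemma}

\begin{proof}
As a minimum of increasing affine functions, $B$ is nondecreasing and concave. The minimizer in~\eqref{eq:B} is the unique solution $\psi(\lambda)$ of $\int_\psi^\infty\ell(T)/T\,dT=\lambda$. Hence
\begin{equation}\label{eq:Bsolved}
B'(\lambda)=\psi(\lambda),\qquad B(\lambda)=F(\psi(\lambda))>0,\qquad B(0^+)=0.
\end{equation}
The inequality for $B$ now follows from~\eqref{eq:dual}.

By the equality case of~\eqref{eq:dual}, the hypothesis on $A$ gives $A\ge F(A')$. At almost every point where $A<B$, we thus have $F(A')<F(B')$, and so $A'>B'$. Therefore $B-A$ decreases on any interval where it is positive. It starts at a nonpositive value, so it is never positive.
\end{proof}

\subsection{Ranking at all rates}

The next lemma allows online vertices to be deleted. We use the case $\varepsilon=0$ here, and the general case in Section~\ref{sec:demand}.

\begin{lemma}[Edge inequality]\label{lem:edge}
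Fix a graph with unit capacities. Keep each online vertex independently with probability $1-\varepsilon$, and run Ranking. For $y\in(0,1)$, let
\[
m_j(y)=\Pr[\,j\text{ is matched}\mid y_j=y\,],\qquad
u_i(y)=\Pr[\,i\text{ is matched to rank at most }y\mid i\text{ is kept}\,].
\]
Then each $m_j$ is nonincreasing. For each edge $(i,j)$ there is a function $\Delta\ge0$, identically zero if $\varepsilon=0$, such that
\[
u_i(y)+m_j(y)\ge1-\Delta(y),\qquad\int_0^1\Delta(y)\,dy\le\frac{\varepsilon^2}2.
\]
\end{lemma}

\begin{proof}
Consider the \emph{reference run}, in which $j$ is deleted. For an online vertex $i'$, let $\theta_{i'}$ be the least rank among its available neighbors at its turn in this run, or $1$ if there are none. The true run agrees with the reference run until $j$ is matched. So $j$ is matched exactly when $y_j<\theta_{i'}$ for some kept neighbor $i'$, and $m_j$ is nonincreasing. By induction over arrivals, the available set in the true run is always that of the reference run plus at most one vertex.

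Condition on all ranks except $y_j$, and on the survival of all online vertices except $i$. This fixes $\theta_i$. It also fixes the largest value $\tau$ of $\theta_{i'}$ over kept neighbors $i'$ of $j$ that precede $i$, with $\tau=0$ if there are none. Under this conditioning there are three cases.
\begin{itemize}
\item If $y<\tau$, then $m_j(y)=1$.
\item If $y\ge\theta_i$, then $u_i(y)=1$, by the containment of available sets.
\item Suppose $\tau\le y<\theta_i$. With rank $y$, vertex $j$ is matched whenever $i$ is kept, so $m_j(y)\ge1-\varepsilon$. If $y_j\in(\tau,y]$, then $j$ is available at the turn of $i$, so $u_i(y)\ge y-\tau$.
\end{itemize}
Take $\Delta(y)=\E\bigl[(\varepsilon-(y-\tau))^+\mathbf 1_{\{y\ge\tau\}}\bigr]$.
\end{proof}

Let $A(y)$ be the expected number of matched offline vertices of rank at most $y$. Then
\begin{equation}\label{eq:A}
A(y)=\sum_j\int_0^ym_j(y')\,dy'=(1-\varepsilon)\sum_iu_i(y).
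\end{equation}
So $A$ is concave, with $A(0)=0$ and $A'=\sum_jm_j$ almost everywhere.

For a graph $G$, let $\nu_G(\kappa)$ be the maximum of $\sum x_{ij}$ over nonnegative edge vectors with $\sum_jx_{ij}\le1$ and $\sum_ix_{ij}\le\kappa$. The function $O=\E[\nu_G]$ is a profile, which we call the profile of the instance. Take $\varepsilon=0$, multiply the edge inequality by $x_{ij}$, sum, and average over $G$. This gives, almost everywhere,
\begin{equation}\label{eq:key}
A(y)+\kappa A'(y)\ge\E[\nu_G(\kappa)]\qquad\text{for all }\kappa\ge0.
\end{equation}

\begin{theorem}[Ranking is optimal for every profile]\label{thm:profile}\leavevmode
\begin{enumerate}
\item[(a)] Every unweighted instance with $b=1$ and profile $O$ satisfies $\CRR(\lambda,1)\le O(\lambda)/B_O(\lambda)$ for all $\lambda\in(0,1]$.
\item[(b)] For every profile $O$, all $\delta,\varepsilon\in(0,1)$ and every $b$, some unweighted instance of capacity $b$ satisfies $CR(\lambda,r)\ge(1-\varepsilon)\,O(\lambda/r)/B_O(\lambda/r)$ for all $(\lambda,r)\in[\delta,1]^2$.
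\end{enumerate}
Hence, on any set of supply rates bounded away from zero, Ranking and the best online algorithm have the same simultaneous ratio, namely $\sup_O\inf_\lambda O(\lambda)/B_O(\lambda)$.
\end{theorem}

\begin{proof}
(a) The vertices of rank at most $\lambda$ form a $\lambda$-sample in uniformly random order. Ranking's decisions on them are unaffected by the other vertices. So $\RANK(\lambda,1)=A(\lambda)$, which is at least $B_O(\lambda)$ by~\eqref{eq:key} and Lemma~\ref{lem:compare}. The edge probabilities of a maximum matching of the sample are feasible for $\nu_G(\lambda)$, so $\OPT(\lambda,1)\le O(\lambda)$.

(b) Take one cohort of weight and width $1$, tall enough to cover the support of $\ell$. Use batches at depths $k\eta$ in decreasing order, with masses $n_k=\int_{(k-1)\eta}^{k\eta}\ell$. The assignment $x_k=\min\{rn_k,\lambda\eta\}$ is feasible in Lemma~\ref{lem:template}(b), and its value is at least $\int\min\{r\ell,\lambda\}=rO(\lambda/r)$.

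Apply Lemma~\ref{lem:template}(a) with $\psi=\psi(\lambda/r)\ge\psi(1/\delta)$. The function $T\mapsto(1-\psi/T)^+$ is $(1/\psi)$-Lipschitz, so the bound is at most $r\bigl(B_O(\lambda/r)+\eta F(0)/\psi(1/\delta)\bigr)$. Take $\eta$ small and then $N$ large.
\end{proof}

\subsection{The tight two-rate result}

For $\rho\in(0,1)$ and $u\in[1/e,1]$, put $D(u)=\rho+(1-\rho)u$ and
\[
f_1(u)=\frac{\rho}{D(u)-e^{-\rho}u^{1-\rho}},\qquad f_2(u)=\frac{D(u)}{D(u)-e^{-1}u^{1-\rho}}.
\]

\begin{corollary}\label{cor:two}
The functions $f_1$ and $f_2$ cross exactly once. Their common value $\zeta(\rho)$ is less than $e/(e-1)$, and it is the simultaneous ratio for supply rates $q<p$ with $q/p=\rho$.
\end{corollary}

For example, $\zeta(1/2)\approx1.541$. The proof is in Appendix~\ref{app:two}.

\subsection{The tight many-rate result}

\begin{lemma}[Averaging over scales]\label{lem:average}
Let $f:(0,\infty)\to(0,\infty)$ be nondecreasing and concave. For $0<t_0<t_1$ and $L=\ln(t_1/t_0)$,
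\[
\frac1L\int_{t_0}^{t_1}\ln\frac{f(t/e)+t\,f'(t/e)}{f(t)}\,\frac{dt}t\le\frac1e+\frac1{2L}.
\]
\end{lemma}

\begin{proof}
The function $\varphi(v)=\ln f(e^v)$ is nondecreasing and $1$-Lipschitz. At $t=e^v$, the logarithm in the statement equals
\[
\varphi(v-1)-\varphi(v)+\ln\bigl(1+e\,\varphi'(v-1)\bigr).
\]
The tangent to $\ln(1+ex)$ at $x=1-1/e$ gives $\ln(1+ex)\le x+1/e$. So this expression is at most $1/e-\chi'(v)$, where $\chi(v)=\int_{v-1}^v\varphi-\varphi(v-1)$. Since $0\le\chi\le1/2$, integrating proves the claim.
\end{proof}

\begin{theorem}[The constant $e^{1/e}$]\label{thm:many}
Let $\delta\in(0,1)$ and $L=\ln(1/\delta)$. Every unweighted instance with $b=1$ satisfies
\[
\frac1L\int_\delta^1\ln\CRR(\lambda,1)\,\frac{d\lambda}\lambda\le\frac1e+\frac1{2L}.
\]
For every $\varepsilon>0$ and every $b$, some unweighted instance has $CR(\lambda,r)\ge e^{1/e}-\varepsilon$ on all of $[\delta,1]^2$.
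\end{theorem}

\begin{proof}
Lemma~\ref{lem:compare} gives $O(t)\le B(t/e)+tB'(t/e)$. Applying Lemma~\ref{lem:average} to $f=B$ yields, for every profile and every interval of logarithmic length $L$,
\begin{equation}\label{eq:avg}
\frac1L\int_{t_0}^{t_1}\ln\frac{O(t)}{B_O(t)}\,\frac{dt}t\le\frac1e+\frac1{2L}.
\end{equation}
The first claim follows from Theorem~\ref{thm:profile}(a).

For the second, take $\ell(T)=T^{-e}$. The defining integrals give
\[
O(t)=\frac e{e-1}\,t^{1-1/e},\qquad B_O(t)=\frac{(et)^{1-1/e}}{e-1},
\]
whose ratio is $e^{1/e}$ for all $t$. To obtain a profile, replace $\ell$ by $\min\{K,\ell\}$ on $(0,K]$ and by zero beyond. This does not increase $B_O$, and it lowers $O$ on $[0,K]$ by at most $\int_K^\infty T^{-e}\,dT$. Take $K$ large and apply Theorem~\ref{thm:profile}(b).
\end{proof}

\section{Unweighted Matching under Demand Subsampling}\label{sec:demand}

The lower bounds of the previous section already cover demand subsampling. For large capacities they are tight.

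\begin{theorem}[Large capacities]\label{thm:large}
Consider an unweighted instance of capacity $b>27$, and let $O$ be the profile of the instance in which each offline vertex is split into $b$ copies. For all $r\in(0,1]$,
\[
\CRR(1,r)\le\frac1{1-3b^{-1/3}}\cdot\frac{O(1/r)}{B_O(1/r)}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:large}. With Theorem~\ref{thm:profile}(b) and~\eqref{eq:avg}, it gives the second row of Table~\ref{tab}.

With unit capacities, a new difficulty appears. At the lower rate we would like to compare Ranking with the optimum at a higher rate, but that optimum uses online vertices that Ranking never sees. Lemma~\ref{lem:edge} shows that this costs only $O(\varepsilon^2)$ when the two rates differ by a factor $1-\varepsilon$, while the gain is linear in $\varepsilon$. We do not optimize the resulting constant.

\begin{theorem}[Unit capacities]\label{thm:unit}
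For every unweighted instance with $b=1$ and all $0<q<p\le1$, with $\rho=q/p$,
\[
\min\{\CRR(1,q),\,\CRR(1,p)\}\le\frac e{e-1}-\frac{\rho^4(1-\rho)}{900}.
\]
\end{theorem}

\begin{proof}
Write $Z(r)=\OPT(1,r)$, and divide all values by $Z(q)$, so that $Z(q)=1$. The size of a maximum matching is a monotone submodular function of the set of online vertices, so $Z$ is nondecreasing and concave.

Let $A_r$ be the function~\eqref{eq:A} for the $r$-sample, and let $\Sigma_r=A_r+A_r'-Z(r)$ be its slack. By~\eqref{eq:key} with $\kappa=1$, we have $\Sigma_r\ge0$. Integrating against $e^y$ gives
\begin{equation}\label{eq:slack}
A_r(y)\ge(1-e^{-y})Z(r),\qquad
\RANK(1,r)=\Bigl(1-\frac1e\Bigr)Z(r)+\int_0^1e^{y-1}\Sigma_r(y)\,dy.
\end{equation}

\paragraph{Case 1: $Z(p)\le1+(1-\rho)/3$.}
Given the $p$-sample $G$, thin it at rate $\rho$ and take a maximum matching. Its edge probabilities, divided by $\rho$, are feasible for $\nu_G(1/\rho)$. Hence $\E[\nu_G(1/\rho)]\ge1/\rho$, and~\eqref{eq:key} gives $A_p'\ge1-\rho A_p$. Therefore
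\[
\Sigma_p(y)\ge(1-\rho)A_p(y)+1-Z(p)\ge(1-\rho)\Bigl(\frac23-e^{-y}\Bigr).
\]
Now $\int_0^1e^{y-1}(\frac23-e^{-y})\,dy=\frac23-\frac5{3e}>0.05$ and $Z(p)\le4/3$. So~\eqref{eq:slack} gives
\[
\frac{\RANK(1,p)}{Z(p)}\ge1-\frac1e+\frac{1-\rho}{30}.
\]

\paragraph{Case 2: $Z(p)>1+(1-\rho)/3$.}
Set $\sigma=\rho/3$, $\varepsilon=(1-\rho)\sigma^2/2$ and $\kappa=1-\varepsilon$. The rate $s=q/\kappa$ lies in $(q,p]$, and concavity gives
\[
\kappa Z(s)\ge\kappa\left(1+\frac{1-\rho}3\cdot\frac{s-q}{p-q}\right)=1-\varepsilon+\sigma\varepsilon.
\]
Condition on the $s$-sample and fix a maximum matching $M$ in it. The $q$-sample keeps each of its online vertices with probability $\kappa$. By~\eqref{eq:A}, conditionally, $A_q+\kappa A_q'\ge\kappa\sum_{(i,j)\in M}(u_i+m_j)$. Apply Lemma~\ref{lem:edge}, integrate over $[0,\sigma]$, and remove the conditioning:
\[
\int_0^\sigma(A_q+\kappa A_q')\ge\kappa Z(s)\Bigl(\sigma-\frac{\varepsilon^2}2\Bigr)\ge\sigma-\varepsilon\sigma+\varepsilon\sigma^2-\frac{\varepsilon^2}2.
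\]
By~\eqref{eq:slack}, $A_q(\sigma)\ge\sigma-\sigma^2/2$. Hence
\[
\int_0^\sigma\Sigma_q=\int_0^\sigma(A_q+\kappa A_q')+\varepsilon A_q(\sigma)-\sigma
\ge\frac{\varepsilon(\sigma^2-\varepsilon)}2\ge\frac{\varepsilon\sigma^2}4=\frac{\rho^4(1-\rho)}{648}.
\]
Since $e^{y-1}\ge1/e$ and $648e<1800$, we get $\RANK(1,q)\ge1-1/e+\gamma$, where $\gamma=\rho^4(1-\rho)/1800$.

In both cases the ratio at one of the two rates is at most $(1-1/e+\gamma)^{-1}\le e/(e-1)-2\gamma$.
\end{proof}

\section{Ski Rental at Every Scale}

We use the fluid model of~\cite{BJM}. Renting costs $1$ per unit time and buying costs $1$. The adversary chooses a random base horizon $Y\ge0$ with $\Pr[Y>0]>0$, and at rate $r$ the horizon is $rY$. Buying at time $x$ costs $\min\{rY,x\}+\mathbf 1_{\{rY\ge x\}}$, while the optimum pays $\min\{rY,1\}$. The ratio at rate $r$ is the quotient of the two expectations. The classical ratio is $e/(e-1)$ and requires randomization~\cite{KMMO}.

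\begin{theorem}\label{thm:ski}
Let $\delta\in(0,1)$ and $L=\ln(1/\delta)$. For every $Y$, the rule that buys at time $1/e$ has geometric-mean ratio at most $\exp(1/e+1/(2L))$ over log-uniform $r\in[\delta,1]$. For every $\varepsilon>0$, some $Y$ forces a ratio of at least $e^{1/e}-\varepsilon$ on every algorithm at every rate $r\in(0,1]$.
\end{theorem}

\begin{proof}
Let $f(t)=\E[\min\{Y,t\}]$ and $t=1/r$. The optimum pays $rf(t)$. For almost every $r$, the rule pays $r\bigl(f(t/e)+tf'(t/e)\bigr)$. The first claim is therefore Lemma~\ref{lem:average}.

For the second, let $s=1/e$ and $\Pr[Y\ge y]=\min\{1,(y_0/y)^s\}$ with $y_0$ small. The horizon $rY$ has the same form, with parameter $y_1=ry_0$. The optimum pays at most $y_1^s/(1-s)$. Buying at time $x\ge y_1$ costs at least
\[
y_1^s\left(\frac{x^{1-s}}{1-s}+x^{-s}\right)-\frac{y_1}{1-s}\ \ge\ \frac{y_1^s}{1-s}\bigl(s^{-s}-y_0^{1-s}\bigr),
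\]
since the bracket on the left is minimized at $x=s$. Buying before $y_1$ costs at least $1$, which is larger still when $y_0$ is small. Never buying has infinite expected cost. Finally, $s^{-s}=e^{1/e}$.
\end{proof}

\section{Conclusion and Discussion}

Unweighted and vertex-weighted matching have the same competitive ratio, but their hard instances respond differently to a change of scale. Without weights, an instance that is hard at one balance of supply and demand must be easier at the others. With weights, the same online vertices can be matched to heavy partners when demand is scarce and to light partners when it is plentiful, and the instance stays hard throughout.

Two questions remain. The first is the exact simultaneous ratio for unweighted demand subsampling with unit capacities, where our bounds do not meet. The second concerns the range of weights. Theorem~\ref{thm:weighted} uses a very large range, and it would be interesting to know how the many-rate constant moves from $e^{1/e}$ to $e/(e-1)$ as that range grows.

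\begin{thebibliography}{FKM{$^+$}09}\small

\bibitem[AGKM11]{AGKM} G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. In \emph{SODA}, 2011.

\bibitem[BDK26]{BDK} S.~Banerjee, R.~N. Deo-Campo Vuong, and R.~Kleinberg. Water-filling is universally minimax optimal. arXiv:2603.26893, 2026.

\bibitem[BFS25]{BFS} B.~Barrientos, D.~Freund, and D.~Saban. Online matching and market imbalance. arXiv:2502.07731, 2025.

\bibitem[BJM26]{BJM} S.~Banerjee, T.~Jiang, and K.~Munagala. Beyond worst-case online algorithms via input subsampling. arXiv:2611.15711, 2026.

\bibitem[BM08]{BM} B.~Birnbaum and C.~Mathieu. On-line bipartite matching made simple. \emph{SIGACT News}, 39(1), 2008.

\bibitem[DJ12]{DJ} N.~R. Devanur and K.~Jain. Online matching with concave returns. In \emph{STOC}, 2012.

\bibitem[DJK13]{DJK} N.~R. Devanur, K.~Jain, and R.~Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

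\bibitem[FKM{$^+$}09]{FKMMP} J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al. Online ad assignment with free disposal. In \emph{WINE}, 2009.

\bibitem[HTWZ19]{HTWZ} Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang. Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals. \emph{ACM Transactions on Algorithms}, 15(3), 2019.

\bibitem[KMMO94]{KMMO} A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki. Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica}, 11(6), 1994.

\bibitem[KMT11]{KMT} C.~Karande, A.~Mehta, and P.~Tripathi. Online bipartite matching with unknown distributions. In \emph{STOC}, 2011.

\bibitem[KVV90]{KVV} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[MSVV07]{MSVV} A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani. AdWords and generalized online matching. \emph{Journal of the ACM}, 54(5), 2007.

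\bibitem[MY11]{MY} M.~Mahdian and Q.~Yan. Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs. In \emph{STOC}, 2011.

\bibitem[RZ22]{RZ} A.~Rubinstein and J.~Zhao. Budget-smoothed analysis for submodular maximization. In \emph{ITCS}, 2022. arXiv:2102.05782.

\bibitem[You94]{Young} N.~E. Young. The $k$-server dual and loose competitiveness for paging. \emph{Algorithmica}, 11(6), 1994.

\end{thebibliography}

\appendix

\section{Proof of the Two-Rate Formula}\label{app:two}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By Theorem~\ref{thm:profile}, we must maximize the smaller of $O(q)/B_O(q)$ and $O(p)/B_O(p)$. Rescaling the argument or the value of $O$ rescales $B_O$ in the same way. So we may take $p=1$, $q=\rho$ and $O(\rho)=\rho$.

Replace $O$ by its linear interpolation through $0$, $\rho$ and $1$, extended as a constant. By Lemma~\ref{lem:compare}, this does not increase $B_O$. Let $u\in[0,1]$ be the slope on $[\rho,1]$. Then $O(1)=D(u)$, and $\ell$ equals $1$ on $(0,u)$ and $\rho$ on $(u,1)$. Solving~\eqref{eq:Bsolved} gives
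\[
B_O(\lambda)=\begin{cases}\rho\,(1-e^{-\lambda/\rho}),&\lambda\le\rho\ln(1/u),\\ D(u)-u^{1-\rho}e^{-\lambda},&\lambda\ge\rho\ln(1/u).\end{cases}
\]
For $u\ge1/e$, the two ratios are therefore $f_1(u)$ and $f_2(u)$.

The ratio at rate $1$ is strictly increasing on all of $[0,1]$. For $u\le e^{-1/\rho}$, this holds because $B_O(1)$ is constant while $D(u)$ grows. For larger $u$, it holds because $u^{1-\rho}/D(u)$ is increasing. Hence values $u<1/e$ can be discarded once we find a crossing in $[1/e,1]$.

The denominator of $f_1$ has derivative $(1-\rho)(1-(eu)^{-\rho})$, so $f_1$ is strictly decreasing on $[1/e,1]$. Finally, $f_1(1/e)=f_2(1)=e/(e-1)$. The two curves thus cross exactly once, at an interior point. Their common value is below $e/(e-1)$ and equals the maximum of $\min\{f_1,f_2\}$.
\end{proof}

\section{Proof for Large Capacities}\label{app:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
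The edge probabilities of a maximum matching of the $r$-sample, divided by $r$, are feasible for $\nu_G(1/r)$. Hence $\OPT(1,r)\le rO(1/r)$.

Put $\varepsilon=b^{-1/3}$ and fix $\kappa\ge0$. Take an optimal solution for $\nu_G(\kappa)$ in the base graph, and restrict it to the surviving online vertices. The total load $X$ on the $b$ copies of one offline vertex is a sum of independent variables in $[0,1]$. Its mean $\bar X$ is at most $r\kappa b$, and its variance is at most $\bar X$. Since $(s-c)^+\le s^2/(4c)$ for $c>0$,
\[
\E\bigl[(X-(r\kappa+\varepsilon^2)b)^+\bigr]\le\E\bigl[(X-\bar X-\varepsilon^2b)^+\bigr]\le\frac{\bar X}{4\varepsilon^2b}=\frac\varepsilon4\,\bar X.
\]
Discard this excess and spread the remaining load evenly over the copies. The result is feasible in the sample with capacity $r\kappa+\varepsilon^2$ per copy. Applying~\eqref{eq:key} to the sample gives
\[
A(y)+(r\kappa+\varepsilon^2)A'(y)\ge(1-\varepsilon/4)\,r\,O(\kappa).
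\]
For $y\ge\varepsilon$, concavity gives $\varepsilon^2A'(y)\le\varepsilon A(y)$. So the function
\[
\widehat A(t)=\frac{1+\varepsilon}{(1-\varepsilon/4)\,r}\,A(\varepsilon+rt),\qquad0\le t\le\frac{1-\varepsilon}r,
\]
satisfies $\widehat A+\kappa\widehat A'\ge O(\kappa)$ for all $\kappa\ge0$. By Lemma~\ref{lem:compare} and the concavity of $B_O$,
\[
\RANK(1,r)=A(1)\ge\frac{1-\varepsilon/4}{1+\varepsilon}\,r\,B_O\Bigl(\frac{1-\varepsilon}r\Bigr)\ge(1-3\varepsilon)\,r\,B_O(1/r).\qedhere
\]
\end{proof}

\end{document}
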